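# The edge trace formula for Schrödinger operators on metric graphs, and the optimal remainder in the edge Weyl law

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a compact connected metric graph of total length $L$. Let $\lambda_j,\psi_j$ be the eigenvalues and orthonormal eigenfunctions of its Kirchhoff Laplacian. On an edge $e$ write $\psi_j=a_j(e)\cos(\sqrt{\lambda_j}\,x+\phi_j)$, with $\phi_1=0$.

**Known results.** Borthwick, Harrell and Jones [BHJ, Theorem 5.2] proved the edge trace formula
$$
\frac12\sum_j a_j(e)^2e^{-t\lambda_j}=\frac1{\sqrt{4\pi t}}\Big(1+\sum_{\gamma\in\mathcal W_e}\alpha(\gamma)e^{-\ell(\gamma)^2/4t}\Big)+c_e. \tag{1}
$$
The sum runs over closed walks starting in $e$, and $c_e$ is an undetermined constant. They also proved the edge Weyl law $\sum_{j\le N}a_j(e)^2=2N/L+o(N)$ and a pointwise Weyl law with error $o(N)$.

Band, Schanz and Sofer [BSS] obtained these laws by an ergodic method. Bifulco and Kerner [BK1, BK2] extended the pointwise law to bounded potentials and to other vertex conditions. These papers deduce asymptotics for sums of eigenvalue shifts, again with error $o(N)$. Freitas and Lipovský [FL] have an exact regularized sum of shifts for $W^{1,1}$ potentials, but their vertex conditions exclude Kirchhoff and $\delta$ couplings.

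Trace formulas for the whole graph are due to Roth [Ro] and Kottos–Smilansky [KS]. They were extended to general vertex conditions in [BE] and to potentials in [RS]. Walk expansions of Green's functions and of averaged bond intensities appear in [BG, GKP, LGT].

**New results.**

1. We prove an exact edge trace formula for all self-adjoint vertex conditions and all $L^1$ potentials, and we identify its constant. In (1),
$$c_e=-\frac1{2(\ell_e+\rho_e)},$$
where $\rho_e\in[0,\infty]$ is the effective resistance between the endpoints $v_0,v_1$ of $e$ in $G\setminus e$.

2. We find the optimal remainder in the edge Weyl law. Put $g_e=\ell_e+\operatorname{dist}(v_0,v_1)$. For every graph and every $k\ge0$,
$$
\Big|\frac12\sum_{\lambda_j\le k^2}a_j(e)^2-\frac k\pi+\frac1{2(\ell_e+\rho_e)}\Big|\le\frac1{g_e}.
$$
We classify the extremal graphs. Once vertices of degree two are suppressed, the bound is sharp up to a factor 18 on every edge of every graph. The same bound holds asymptotically for every Schrödinger operator.

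3. We improve the error in the pointwise Weyl law from $o(N)$ to $O(1)$, uniformly up to the vertices. The same improvement follows for sums of eigenvalue shifts.

We use the scattering formalism of [KS], classical contour integration, and the Beurling–Selberg extremal functions [Va]. Shou [Sh] used these functions for a pointwise Weyl law in a different regime, that of large unitary matrices.

## 2. Statements

### Operators

Loops and multiple edges are allowed. Let $\mathcal B$ be the set of bonds (oriented edges), and let $\bar b$ be the reverse of $b$. For a function $u$, the vectors $\underline u,\underline u'\in\mathbb C^{\mathcal B}$ list its value and its derivative along $b$ at the start of each bond $b$.

Let $H=-d^2/dx^2+q$, with $q\in L^1(G)$ real and vertex conditions
$$(1-P)\underline u=0,\qquad P\underline u'=\Lambda\underline u .$$
Here $P$ is an orthogonal projection, $\Lambda=P\Lambda P$ is Hermitian, and both are block diagonal with one block per vertex. All self-adjoint vertex conditions have this form [Ku]. The quadratic form of $H$ is
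$$Q[u]=\int_G\big(|u'|^2+q|u|^2\big)+\langle\Lambda\underline u,\underline u\rangle,$$
defined on edgewise $H^1$ functions with $P\underline u=\underline u$. From now on $\lambda_1\le\lambda_2\le\dots$ are the eigenvalues of $H$, and $(\psi_j)$ is any orthonormal eigenbasis.

Let $H_0$ be the operator with the same $P$ and with $q=0$, $\Lambda=0$. It is the Kirchhoff Laplacian when all entries of the block of $P$ at each vertex $v$ equal $1/d_v$, where $d_v$ is the degree.

### Weights and the constant

Fix a point $x$ interior to an edge $e$, and put
$$w_j(x)=\tfrac12\big(|\psi_j(x)|^2+\lambda_j^{-1}|\psi_j'(x)|^2\big),$$
omitting the second term if $\lambda_j=0$. For the Kirchhoff Laplacian, $w_j(x)=a_j(e)^2/2$.

Write $[u]=u(x+)-u(x-)$. Let $\mathcal D_x$ be the form domain with continuity at $x$ dropped. For $z\notin\operatorname{spec}H$, let $u_z$ and $\tilde u_z$ solve $-u''+qu=zu$ away from $x$, with the vertex conditions and
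$$[u_z]=0,\quad [u_z']=-1,\qquad\quad [\tilde u_z]=1,\quad[\tilde u_z']=0 .$$
Each problem is a square linear system with trivial kernel, so it has a unique solution. Put $m_0(z)=u_z(x)$ and $m_1(z)=\tilde u_z'(x)$. Lemma 6 shows that near $z=0$
$$m_1(z)=-\frac{p(x)}z-\kappa(x)+O(z),\qquad p(x)=\sum_{\lambda_j=0}|\psi_j'(x)|^2 .$$
This defines the real number $\kappa(x)$.

### Walks

For an edgewise solution of $-u''+qu=k^2u$, put
$$u^{\rm out}=\tfrac12\big(\underline u+\underline u'/ik\big),\qquad u^{\rm in}=\tfrac12\big(\underline u-\underline u'/ik\big).$$
The vertex conditions read $u^{\rm out}=S(k)u^{\rm in}$, where
$$S(k)=S_0+2\Lambda(ik-\Lambda)^{-1},\qquad S_0=2P-1 .$$
For $\operatorname{Im}k\ge0$ and $|k|$ large, the differential equation gives $u^{\rm in}=T(k)u^{\rm out}$ (Lemma 5). The entries $T_{\bar bb}$ and $T_{bb}$ are the transmission and reflection coefficients of the potential on $b$. Put $U=ST$. For $H_0$ we write $T_0$ and $U_0$, so that $(U_0)_{cb}=(S_0)_{c\bar b}\,e^{ik\ell_b}$.

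Regard $x$ as a Kirchhoff vertex of degree two. Let $\mathcal W_x$ be the set of bond sequences $\gamma=(b_1,\dots,b_n)$, $n\ge1$, in which $b_1$ starts at $x$. With $b_{n+1}=b_1$, put
$$A_\gamma(k)=\prod_{i=1}^nU_{b_{i+1}b_i}(k).$$

In the undivided graph, let $\mathcal W_e$ be the set of closed walks $(b_1,\dots,b_n)$, $n\ge 1$, in which $b_1$ is one of the two bonds of $e$. Put
$$\ell(\gamma)=\sum_{i=1}^n\ell_{b_i},\qquad \alpha(\gamma)=\prod_{i=1}^n(S_0)_{b_{i+1}\bar b_i}.$$
For Kirchhoff conditions each factor is $2/d_v-1$ at a reversal and $2/d_v$ otherwise. The coefficient in (1) is to be read as this cyclic product, which is what the proof in [BHJ] produces.

### Results

Call an entire function $f$ *admissible* if $h(k)=f(k^2)$ decays faster than any power of $|k|$ in every horizontal strip. Write $\hat h(s)=\int h(k)e^{iks}dk$. Examples are $h=e^{-tk^2}$ and all even $h$ with $\hat h\in C_c^\infty$.

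**Theorem 1 (edge trace formula).**

**(a)** For every $H$, every admissible $f$ and all sufficiently large $\eta$,
$$
\sum_jw_j(x)f(\lambda_j)+\frac{\kappa(x)}2f(0)+\frac{p(x)}2f'(0)
=\frac{\hat h(0)}{2\pi}+\frac1{2\pi}\sum_{\gamma\in\mathcal W_x}\int_{\mathbb R+i\eta}h(k)A_\gamma(k)\,dk. \tag{2}
$$
Both series converge absolutely.

**(b)** If $q\ge0$ and $\Lambda\ge0$, then $p(x)=0$ and $\kappa(x)$ is the conductance across a cut at $x$:
$$\kappa(x)=\inf\{Q[u]:u\in\mathcal D_x,\ [u]=1\}.$$

**(c)** For $H_0$, the numbers $w_j$ and $\kappa$ do not depend on $x\in e$, and the last term of (2) equals $\frac1{2\pi}\sum_{\gamma\in\mathcal W_e}\alpha(\gamma)\hat h(\ell(\gamma))$. For the Kirchhoff Laplacian, $\kappa=1/(\ell_e+\rho_e)$.

Taking $f(\lambda)=e^{-t\lambda}$ gives (1) with the stated $c_e$. Thus $-2c_e$ is the density of Zhang's canonical measure [Zh]. As a check, multiply (1) by $\ell_e$ and sum over the $E$ edges. If there are $V$ vertices, Foster's identity $\sum_e\ell_e/(\ell_e+\rho_e)=E-V+1$ recovers Roth's constant $(V-E)/2$.

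For $k\ge0$ define the remainder
$$R_x(k)=\sum_{\lambda_j\le k^2}w_j(x)-\frac k\pi+\frac{\kappa(x)}2 .$$
Let $R^0_e$ be this function for $H_0$, and let $M_e=\sup_{k\ge0}|R_e^0(k)|$.

**Theorem 2 (optimal edge Weyl law).**

**(a)** For every $G$ and $P$, we have $M_e\le1/g_e$.

**(b)** For every $q$ and $\Lambda$, and every interior point $x$ of $e$,
$$\limsup_{k\to\infty}R_x(k)=M_e,\qquad\liminf_{k\to\infty}R_x(k)=-M_e .$$

**(c)** Let $H_0$ be the Kirchhoff Laplacian. Suppress all vertices of degree two, regarding a circle as a single loop. Then $M_e\ge1/(18g_e)$. Moreover, $M_e=1/g_e$ if and only if $G$ is a circle or an edge-disjoint union of shortest paths between the endpoints of $e$.

Put $\sigma_b=2P_{bb}-1$. For Kirchhoff or $\delta$ conditions this is $2/d_v-1$, where $v$ is the start of $b$. Put also
$$s_K(y)=\frac{\sin 2Ky}{2\pi y}.$$

**Theorem 3 (uniform local Weyl law).** For every $H$ there is a constant $C$ with the following property. For all $N\ge1$, all bonds $b\cong[0,\ell_b]$ and all $y\in[0,\ell_b]$, with $K=\pi N/L$,
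$$\Big|\sum_{j\le N}|\psi_j(y)|^2-\frac NL-\sigma_bs_K(y)-\sigma_{\bar b}s_K(\ell_b-y)\Big|\le C .$$

The error need not tend to zero. At the midpoint of a Neumann interval it alternates between $1/L$ and $0$.

**Corollary 4.** Let $\lambda_j^0$ be the eigenvalues of $H_0$, and let $q_b$ be $q$ read along $b$. With $K=\pi N/L$,
$$\sum_{j\le N}(\lambda_j-\lambda_j^0)=\frac NL\Big(\int_Gq+2\operatorname{tr}\Lambda\Big)+\sum_b\sigma_b\int_0^{\ell_b}q_b\,s_K+O(1).$$

The sum over $b$ is $O(1)$ if $q$ has bounded variation on each edge, and $O(\log N)$ if $q$ is bounded. For $\delta$ couplings of strengths $\tau_v$ we have $\operatorname{tr}\Lambda=\sum_v\tau_v/d_v$. The mean Robin–Neumann gap of [BSS, BK1] therefore converges at the rate $O(1/N)$.

## 3. Proof of Theorem 1

Let $\ell_{\min}$ be the shortest edge length of the graph under consideration. For $\operatorname{Im}k\ge0$ we have $\|U_0\|=\|T_0\|=e^{-\ell_{\min}\operatorname{Im}k}$.

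**Lemma 5.** Let $\operatorname{Im}k\ge0$ and $|k|\ge1+\|q\|_1+2\|\Lambda\|$. The map $u\mapsto u^{\rm out}$ is a bijection from edgewise solutions onto $\mathbb C^{\mathcal B}$. Hence $T(k)$ is defined, and $1-U(k)$ is invertible exactly when $k^2\notin\operatorname{spec}H$. Moreover,
$$\|U(k)-U_0(k)\|\le\omega(\operatorname{Im}k)/|k|,$$
where $\omega$ is bounded and tends to $0$ at infinity.

*Proof.* Given $\xi\in\mathbb C^{\mathcal B}$, consider on $b\cong[0,\ell]$ the equation
$$u(y)=\xi_be^{iky}+\xi_{\bar b}e^{ik(\ell-y)}-\frac i{2k}\int_0^\ell e^{ik|y-s|}q_b(s)u(s)\,ds .$$
The integral operator has norm at most $1/2$ on $C[0,\ell]$. So there is a unique solution, and $\|u\|_\infty\le4|\xi|$. It solves the differential equation, and direct computation gives $u^{\rm out}=\xi$ and
$$u^{\rm in}_b=e^{ik\ell}\xi_{\bar b}-\frac i{2k}\int_0^\ell e^{iks}q_b(s)u(s)\,ds .$$
Bijectivity follows by counting dimensions. Since $U-U_0=S(T-T_0)+(S-S_0)T_0$, we may take
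$$\omega(y)=C\Big(e^{-y\ell_{\min}}+\sum_b\int_0^{\ell_b}|q_b(s)|e^{-ys}ds\Big).\qquad\square$$

The proof of (2) compares two expressions for the function
$$F(z)=\tfrac12\big(m_0(z)+m_1(z)/z\big).$$

**Lemma 6 (spectral side).** The function $m_1$ has the expansion at $0$ stated in Section 2. For certain real constants $\beta,\beta_j$,
$$F(z)=\beta-\frac{p}{2z^2}-\frac\kappa{2z}+\sum_j\Big(\frac{w_j}{\lambda_j-z}-\beta_j\Big). \tag{3}$$
We have $\sum_j|w_j|/(1+\lambda_j^2)<\infty$. On any set at positive distance from the spectrum, the absolute values of the terms of the series in (3) sum to $O(1+|z|^2)$.

*Proof.* Green's identity gives
$$\langle u_z,\psi_j\rangle=\frac{\overline{\psi_j(x)}}{\lambda_j-z},\qquad\langle\tilde u_z,\psi_j\rangle=\frac{\overline{\psi_j'(x)}}{\lambda_j-z}.$$
Integration by parts gives $Q[u_z]-z\|u_z\|^2=\overline{m_0(z)}$ and
$$Q[\tilde u_z,\varphi]-z\langle\tilde u_z,\varphi\rangle=-m_1(z)\overline{[\varphi]}\qquad(\varphi\in\mathcal D_x). \tag{4}$$
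In particular $m_0$ and $m_1$ are real for real $z$.

Fix a real $\zeta\notin\operatorname{spec}H$. The differences $u_z-u_\zeta$ and $\tilde u_z-\tilde u_\zeta$ lie in the domain of $H$, so their eigenfunction expansions converge in graph norm. That norm controls the $H^1$ norm, and it controls the $L^1$ norm of $u''=qu-Hu$. The expansions therefore converge in $C^1$ on each edge. Evaluating at $x$ gives, for $\nu=0,1$,
$$m_\nu(z)=m_\nu(\zeta)+\sum_j|\psi_j^{(\nu)}(x)|^2\Big(\frac1{\lambda_j-z}-\frac1{\lambda_j-\zeta}\Big).$$
For real $z\ne\zeta$ the terms eventually have one sign, so $\sum_j|\psi_j^{(\nu)}(x)|^2/(1+\lambda_j^2)<\infty$. We may thus rewrite the case $\nu=1$ as
$$m_1(z)=-\frac pz-\kappa+z\sum_{\lambda_j\ne0}\frac{|\psi_j'(x)|^2}{\lambda_j(\lambda_j-z)},$$
with $\kappa$ real. This gives (3), with $\beta_j=|\psi_j(x)|^2/(2(\lambda_j-\zeta))$. The growth bound follows from
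$$\frac{1+|\lambda_j|}{|\lambda_j-z|}\le1+\frac{1+|z|}{\operatorname{dist}(z,\operatorname{spec}H)}.\qquad\square$$

Let $r$ and $l$ be the bonds leaving $x$ to the right and to the left, and put $W=(1-U)^{-1}$.

**Lemma 7 (geometric side).** For $k$ as in Lemma 5 with $k^2\notin\operatorname{spec}H$,
$$-2ikF(k^2)=1+\Phi(k),\qquad\Phi=W_{rr}+W_{ll}-2 .$$

*Proof.* At $x$ the matrix $S$ exchanges $r$ and $l$. Any edgewise solution satisfies
$$u_r^{\rm out}-u_l^{\rm in}=\tfrac12\big([u]+[u']/ik\big),\qquad u_l^{\rm out}-u_r^{\rm in}=\tfrac12\big(-[u]+[u']/ik\big).$$
With $z=k^2$ and coordinate vectors $\mathbf e_r,\mathbf e_l$, it follows that
$$u_z^{\rm out}=\tfrac i{2k}W(\mathbf e_r+\mathbf e_l),\qquad \tilde u_z^{\rm out}=\tfrac12W(\mathbf e_r-\mathbf e_l).$$
Now use $u(x+)=u_r^{\rm out}+u_r^{\rm in}$ and $u'(x+)=ik(u_r^{\rm out}-u_r^{\rm in})$. This gives
$$m_0=\frac i{2k}(W_{rr}+W_{ll}+W_{rl}+W_{lr}-1),\qquad\frac{m_1}{k^2}=\frac i{2k}(W_{rr}+W_{ll}-W_{rl}-W_{lr}-1).$$
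Adding these proves the lemma. $\square$

*Proof of Theorem 1(a).* By Lemma 5, for large $\eta$ we have $\sum_{b,c}|U_{bc}|\le\frac12$ on $\mathbb R+i\eta$. On this line the Neumann series gives $\Phi=\sum_{\gamma\in\mathcal W_x}A_\gamma$, with $\sum_\gamma|A_\gamma|\le1$. Take also $\eta^2>|\lambda_1|$, so that $k^2$ stays at positive distance from the spectrum. Define
$$I[\varphi]=\frac1{2\pi i}\int_{\mathbb R+i\eta}f(k^2)\varphi(k^2)\,2k\,dk .$$
By Lemma 7, $I[F]$ is the right side of (2).

The integrand is odd in $k$. So for rational $\varphi$, $I[\varphi]$ equals $-\frac12$ times the sum of the residues in the strip $|\operatorname{Im}k|<\eta$. Thus
$$I[1]=0,\quad I\big[(\lambda_j-z)^{-1}\big]=f(\lambda_j),\quad I[z^{-1}]=-f(0),\quad I[z^{-2}]=-f'(0).$$
Lemma 6 allows termwise integration of (3), which gives the left side of (2).

*Proof of (b).* Let $s>0$, and write a competitor as $u=\tilde u_{-s}+\varphi$ with $[\varphi]=0$. By (4),
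$$Q[u]+s\|u\|^2=-m_1(-s)+Q[\varphi]+s\|\varphi\|^2 .$$
So $-m_1(-s)$ is the minimum of the left side over all competitors. As $s\downarrow0$ this minimum decreases to $\inf Q[u]\in[0,\infty)$. Since $-m_1(-s)=-p/s+\kappa+O(s)$, the claim follows.

*Proof of (c).* For $H_0$ the derivative of $w_j$ along $e$ vanishes, because $\psi_j''=-\lambda_j\psi_j$ and zero modes are constant on edges. A jump can be moved along $e$ by adding or subtracting the indicator of a segment. This does not change $Q$, so $\kappa$ is constant on $e$.

A sequence in $\mathcal W_x$ with $A_\gamma\neq0$ is a closed walk that never reverses at $x$. Erasing $x$ identifies such walks with those of $\mathcal W_e$ having $\alpha(\gamma)\ne0$, and $A_\gamma=\alpha(\gamma)e^{ik\ell(\gamma)}$. Shifting each contour to $\mathbb R$ gives the stated sum.

In the Kirchhoff case, Dirichlet's principle identifies $1/\kappa$ with the effective resistance between the two sides of the cut. By the series law this resistance is $\ell_e+\rho_e$. $\square$

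## 4. The remainder for $H_0$

In this section $H=H_0$, and we write $R=R_e^0$, $M=M_e$, $g=g_e$. Define the even positive measure
$$\mu=\kappa\delta_0+\sum_jw_j\big(\delta_{\sqrt{\lambda_j}}+\delta_{-\sqrt{\lambda_j}}\big).$$
Then $2R(K)=\mu[-K,K]-2K/\pi$.

Let $\alpha_s$ be the sum of $\alpha(\gamma)$ over the walks $\gamma\in\mathcal W_e$ of length $s$. These lengths form a locally finite subset of $[g,\infty)$. If $\hat h\in C_c^\infty$, Theorem 1 applied to the even part of $h$ gives
$$\int h\,d\mu=\frac{\hat h(0)}\pi+\frac1{2\pi}\sum_{s\ge g}\alpha_s\big(\hat h(s)+\hat h(-s)\big). \tag{5}$$

### Proof of Theorem 2(a)

Choose $\varphi\ge0$ with $\varphi(0)=1$ and $\hat\varphi\in C_c^\infty(-g,g)$. Applying (5) to translates of $\varphi$ shows that $\sup_y\mu[y,y+1]<\infty$.

Next let $h$ be continuous, with $h=O((1+k^2)^{-1})$ and $\operatorname{supp}\hat h\subset[-g,g]$. Apply (5) to $h(\theta k)\varphi((1-\theta)k)$ and let $\theta\uparrow1$. Dominated convergence gives
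$$\int h\,d\mu=\frac1\pi\int h\,dk. \tag{6}$$

We use Beurling's function [Va],
$$B(t)=\Big(\frac{\sin\pi t}\pi\Big)^2\Big(\frac2t+\sum_{n\ge0}\frac1{(t-n)^2}-\sum_{n\ge1}\frac1{(t+n)^2}\Big),$$
which is entire of exponential type $2\pi$. With the convention $\operatorname{sgn}0=1$, the function $D=B-\operatorname{sgn}$ is nonnegative, is $O(t^{-2})$, and has integral $1$. It is strictly positive off $\mathbb Z$, because
$$\sum_{n\ge1}(t+n)^{-2}<\frac1t<\sum_{n\ge0}(t+n)^{-2}\qquad(t>0).$$

Put $\tau=g/2\pi$, and for $K\ge0$ take Selberg's functions
$$h_\pm(k)=\pm\tfrac12\big[B(\pm\tau(K+k))+B(\pm\tau(K-k))\big].$$
Then $h_-\le\mathbf 1_{[-K,K]}\le h_+$ and $\int h_\pm=2K\pm2\pi/g$. By the Paley–Wiener theorem, (6) applies to both. Hence $|R(K)|\le1/g$. $\square$

Since $\mu$ is even, the same computation gives the exact deficit:
$$\frac2g-2R(K)=\int D(\tau(K-k))\,d\mu(k). \tag{7}$$

### Proof of Theorem 2(b) for $H_0$

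Extend $R$ to $k<0$ as an odd function. Then $R'=\mu-1/\pi$ in the sense of distributions. Let $\varphi\ge0$ be even, with $\int\varphi=1$ and $\hat\varphi\in C_c^\infty$. By (5) and oddness,
$$(R*\varphi)(k)=\frac1\pi\sum_s\alpha_s\hat\varphi(s)\frac{\sin sk}s. \tag{8}$$
This is a finite sum, so it is almost periodic. As $R$ is bounded,
$$\sup_{\mathbb R}R*\varphi=\limsup_{k\to+\infty}(R*\varphi)(k)\le\limsup_{k\to+\infty}R(k).$$
Let $\varphi$ concentrate at $0$. We obtain $|R(k)|\le\limsup R$ at every continuity point $k>0$, and then at every $k\ge0$ by right continuity. So $\limsup R=M$. The same argument applies to $-R$. $\square$

### Proof of Theorem 2(c)

By Theorem 1(c),
$$R(0)=\frac12\Big(\frac1L+\frac1{\ell_e+\rho_e}\Big). \tag{9}$$

*The lower bound.* If $e$ lies on a cycle of length $g$, then $\ell_e+\rho_e\le g$ by Rayleigh monotonicity. In that case (9) gives $M\ge1/(2g)$.

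Otherwise $e$ is not a loop and is the only shortest path between its endpoints. The only walks of length $g$ then go back and forth along $e$. No degree equals two, so
$$|\alpha_g|=2\,|2/d_{v_0}-1|\,|2/d_{v_1}-1|\ge2/9 .$$
Multiply (8) by $\sin gk$ and take the mean over $k$. This gives $|\alpha_g\hat\varphi(g)|/(2\pi g)\le2M/\pi$. Letting $\varphi$ concentrate yields $M\ge|\alpha_g|/(4g)\ge1/(18g)$.

*The listed graphs are extremal.* For a circle, (9) equals $1/L=1/g$. Suppose $G$ is a union of $n$ edge-disjoint shortest paths between $v_0$ and $v_1$. One of them is $e$. Hence $g=2\ell_e$, $L=n\ell_e$ and $\rho_e\le\ell_e/(n-1)$, and (9) is at least $1/g$.

*Extremality forces $|\alpha_g|\ge2$.* Suppose $M=1/g$, and choose $K_n$ with $R(K_n)\to1/g$. Put $\chi(y)=\varphi(y)(1-\cos gy)$, where $\hat\varphi\in C_c^\infty$ has sufficiently small support and $\hat\varphi(0)=1$.

For each $\varepsilon>0$, the set where $|\chi(y)|\ge\varepsilon/(1+y^2)$ is compact and avoids $\tau^{-1}\mathbb Z$. Therefore
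$$|\chi(y)|\le\frac\varepsilon{1+y^2}+C_\varepsilon D(\tau y).$$
By (7) and the uniform bound on $\mu[y,y+1]$, we get $\int\chi(K_n-k)\,d\mu(k)\to0$. By (5) this integral equals $\frac1\pi-\frac{\alpha_g}{2\pi}\cos gK_n$. So $|\alpha_g|\ge2$.

*Classification.* If $e$ is a loop at a vertex of degree $d$, then $\alpha_g=4/d$. So $d=2$ and $G$ is a circle.

Suppose $e$ is not a loop. For one of its two bonds $b$, the walks starting with $b$ contribute to $\alpha_g$ an amount $Y$ with $|Y|\ge1$. Say $b$ runs from $v_0$ to $v_1$. These walks consist of $b$ followed by a shortest path from $v_1$ to $v_0$.

Let $\Sigma$ be the set of bonds on such shortest paths. Along each $c\in\Sigma$ the distance from $v_1$ increases by $\ell_c$. So $\Sigma$ is acyclic and contains at most one bond of each edge, and every chain in $\Sigma$ from $v_1$ to $v_0$ is a shortest path.

For $c\in\Sigma$, let $y_c$ be the sum, over chains $b,c_1,\dots,c_m=c$ with all $c_i\in\Sigma$, of the product of the scattering coefficients at the junctions. If $c$ leaves $v_1$, then $y_c=(S_0)_{c\bar b}$. All sums below run over $\Sigma$.

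Let $v\ne v_0,v_1$ be a vertex of $\Sigma$, with $i_v$ entering and $o_v$ leaving bonds. The entering values $y_c$ are positive, since their chains contain no reversal. Each leaving value is $2/d_v$ times their sum. By Cauchy–Schwarz and $i_v+o_v\le d_v$,
$$\sum_{c\text{ leaves }v}y_c^2\le\frac{4i_vo_v}{d_v^2}\sum_{c\text{ enters }v}y_c^2\le\sum_{c\text{ enters }v}y_c^2 .$$
Equality requires $i_v=o_v=d_v/2$. Summing over all such $v$ gives
$$\sum_{c\text{ enters }v_0}y_c^2\le\sum_{c\text{ leaves }v_1}y_c^2 .$$
Since $S_0$ is orthogonal,
$$1\le Y^2=\Big(\sum_{c\text{ enters }v_0}(S_0)_{b\bar c}\,y_c\Big)^2\le\sum_{c\text{ enters }v_0}(S_0)_{b\bar c}^2\sum_{c\text{ leaves }v_1}(S_0)_{c\bar b}^2\le1 .$$

So equality holds at every step. The blocks of $S_0$ at $v_0$ and $v_1$ have no zero entries, because these degrees differ from two. Hence $\Sigma$ contains every bond leaving $v_1$ and every bond entering $v_0$. Also $i_v=o_v=d_v/2$ at every other vertex of $\Sigma$. By connectedness, $\Sigma$ covers all edges of $G$. It is acyclic and balanced away from $v_0$ and $v_1$, so it splits into edge-disjoint chains from $v_1$ to $v_0$. These chains are shortest paths. $\square$

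## 5. General potentials and vertex conditions

Let $\Gamma_K$ be the arc $k=Ke^{i\theta}$, $0\le\theta\le\pi/2$. Suppose $\varphi$ is meromorphic, real on $\mathbb R$, and has no pole on $|z|=K^2$. The residue theorem and reflection give
$$-\sum_{|z|<K^2}\operatorname{Res}\varphi=-\frac1\pi\operatorname{Re}\int_{\Gamma_K}\big(-2ik\,\varphi(k^2)\big)\,dk. \tag{10}$$
On the right, an integrand $1$ contributes $K/\pi$, and an integrand $e^{2iky}$ contributes $s_K(y)$.

**Lemma 8.** For each $\varepsilon>0$ there is a set $\mathcal K\subset\mathbb R$, meeting every closed interval of length $\varepsilon$, such that $(1-U_0)^{-1}$ is uniformly bounded on the arcs $\Gamma_K$ with $0<K\in\mathcal K$.

*Proof.* The determinant $\Delta(k)=\det(1-U_0(k))$ is a finite sum $\sum_s\Delta_se^{iks}$ with $s\ge0$ and $\Delta_0=1$. On the span of these exponentials, the maximum over $[0,\varepsilon]$ and the $\ell^1$ norm of the coefficients are equivalent norms. The second norm is translation invariant. So for some $\delta>0$ the set $\mathcal K=\{K\in\mathbb R:|\Delta(K)|\ge2\delta\}$ meets every closed interval of length $\varepsilon$.

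The derivative $\Delta'$ is bounded in the upper half-plane, and $|k-K|\le\frac\pi2\operatorname{Im}k$ on $\Gamma_K$. Hence there is $y_0>0$, independent of $K\in\mathcal K$, such that $|\Delta|\ge\delta$ on the part of $\Gamma_K$ with $\operatorname{Im}k\le y_0$. There Cramer's rule gives the bound. On the rest of the arc, $\|U_0\|\le e^{-\ell_{\min}y_0}<1$. $\square$

### Proof of Theorem 2(b)

Apply Lemmas 5 and 8 to the graph divided at $x$. For large $K\in\mathcal K$, the matrix $1-U$ is invertible on $\Gamma_K$, and there
$$|\Phi(k)-\Phi_0(k)|\le C\,\omega(\operatorname{Im}k)/K,$$
where $\Phi_0$ is the function $\Phi$ for $H_0$. By (3), (10) and Lemma 7,
$$R_x(K)=-\frac1\pi\operatorname{Re}\int_{\Gamma_K}\Phi\,dk,$$
and likewise for $R_e^0$. Dominated convergence now gives
$$|R_x(K)-R_e^0(K)|\le C\int_0^{\pi/2}\omega(K\sin\theta)\,d\theta\longrightarrow0\qquad(K\to\infty,\ K\in\mathcal K).$$

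Both remainders become nondecreasing when $k/\pi$ is added. So restricting $k$ to $\mathcal K$ changes their upper and lower limits by at most $\varepsilon/\pi$. Since $\varepsilon$ is arbitrary, $R_x$ and $R_e^0$ have the same upper and lower limits. Section 4 shows that these are $\pm M_e$. $\square$

### Proof of Theorem 3

We work on the undivided graph, regarded as a disjoint union of closed edges. Take $\varepsilon=1$ in Lemma 8, let $K\in\mathcal K$ be large, and let $k\in\Gamma_K$.

For the point with coordinate $y$ on $b$, let $\mathbf v(y)\in\mathbb C^{\mathcal B}$ have entry $e^{iky}$ at $b$, entry $e^{ik(\ell_b-y)}$ at $\bar b$, and zero elsewhere. For $q=0$ and the given $P,\Lambda$, the resolvent kernel at $z=k^2$ is
$$\widetilde{\mathsf G}(y,y')=\frac i{2k}\Big(\mathbf 1_{\text{same edge}}\,e^{ik|y-y'|}+\mathbf v(y)^{\mathsf T}(1-ST_0)^{-1}S\,\mathbf v(y')\Big).$$
Indeed, as a function of $y$ the first term has $u^{\rm out}=0$ and $u^{\rm in}=\frac i{2k}\mathbf v(y')$. The second term is the homogeneous solution that restores $u^{\rm out}=Su^{\rm in}$.

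Put $\vartheta(k)=e^{-\ell_{\min}\operatorname{Im}k}+1/K$, so that $\int_{\Gamma_K}\vartheta\,|dk|=O(1)$. By Lemma 8,
$$(1-ST_0)^{-1}S=S_0+O(\vartheta).$$
In particular $\widetilde{\mathsf G}=O(1/K)$ uniformly. The resolvent kernel $\mathsf G$ of $H$ solves $\mathsf G=\widetilde{\mathsf G}-\widetilde{\mathsf G}q\mathsf G$. Since $q\in L^1$, iteration converges uniformly and gives $\mathsf G=\widetilde{\mathsf G}+O(K^{-2})$.

Let $\underline{\mathsf G}$ be the matrix of values of $\mathsf G$ at the starting points of bonds. We have shown that, uniformly in $y$,
$$-2ik\,\mathsf G(y,y)=1+\sigma_be^{2iky}+\sigma_{\bar b}e^{2ik(\ell_b-y)}+O(\vartheta),\qquad-2ik\,\underline{\mathsf G}=2P+O(\vartheta).$$
By Mercer's theorem, $\mathsf G(y,y')=\sum_j\psi_j(y)\overline{\psi_j(y')}/(\lambda_j-z)$. So (10) gives, uniformly in $y$ and for each fixed $\xi\in\mathbb C^{\mathcal B}$,
$$\sum_{\lambda_j\le K^2}|\psi_j(y)|^2=\frac K\pi+\sigma_bs_K(y)+\sigma_{\bar b}s_K(\ell_b-y)+O(1), \tag{11}$$
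$$\sum_{\lambda_j\le K^2}|\langle\underline{\psi_j},\xi\rangle|^2=\frac{2K}\pi|P\xi|^2+O(1). \tag{12}$$

The integrals $\int_0^{\ell_b}s_K$ are bounded. Integrating (11) over $G$ therefore gives $\#\{j:\lambda_j\le K^2\}=LK/\pi+O(1)$ for large $K\in\mathcal K$. So for large $N$ there are $K_\pm\in\mathcal K$, within $O(1)$ of $\pi N/L$, such that
$$\#\{j:\lambda_j\le K_-^2\}\le N\le\#\{j:\lambda_j\le K_+^2\}.$$
The summands in (11) and (12) are nonnegative. The main terms are Lipschitz in $K$ uniformly in $y$, since $|\partial_Ks_K|\le1/\pi$. Hence (11) and (12) remain true for sums over $j\le N$, with $K=\pi N/L$. Enlarging the constant covers the finitely many remaining $N$. $\square$

### Proof of Corollary 4

The forms $Q$ and $Q_0$ of $H$ and $H_0$ have the same domain. Let $\psi_j^0$ be the eigenfunctions of $H_0$. The variational principle for sums of eigenvalues gives
$$\sum_{j\le N}(Q-Q_0)[\psi_j]\le\sum_{j\le N}(\lambda_j-\lambda_j^0)\le\sum_{j\le N}(Q-Q_0)[\psi_j^0].$$
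Here $(Q-Q_0)[u]=\int q|u|^2+\langle\Lambda\underline u,\underline u\rangle$. Diagonalize $\Lambda$ on the range of $P$, and apply the versions of (11) and (12) for $j\le N$ to both $H$ and $H_0$. Their main terms depend only on $G$ and $P$. So both outer sums equal the claimed expression up to $O(1)$. $\square$
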